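\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Que}{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sol}{A_1^\bullet}

\begin{document}

\title{Solitary Points and Harnack's Problem in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare three extremal problems in degree $d$ and dimension $n$: the number of solitary points of a real hypersurface, the number of connected components of a non-singular real hypersurface, and the number of local minima of a real polynomial. We prove that for every $d\ge2$ the three maxima have the same exponential growth rate in $n$. Moreover, there is one constant $\rho$ such that each of them is $((\rho+o(1))d)^n$ as $n$ and $d$ tend to infinity.

A construction gives $\rho>\frac45$. Hence for all large $n$ and $d$ there are real hypersurfaces of degree $d$ in $\RR P^n$ with at least $(4d/5)^n$ solitary points, and non-singular ones with at least as many components. The exact value of $\rho\le1$ remains open.
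\end{abstract}

\maketitle

\section*{Introduction}

A \emph{solitary point}, or $\sol$-singularity, of a real hypersurface in $\RR P^n$ is a real ordinary double point with local equation $x_1^2+\dots+x_n^2=0$. For $d\ge2$ we consider the following three numbers.
\begin{itemize}
\item $\mu^n(\sol,d)$ is the largest number of solitary points on a real hypersurface of degree $d$ in $\RR P^n$. Other singularities are allowed.
\item $\beta^n(d)$ is the largest number of connected components of the real part of a non-singular real hypersurface of degree $d$ in $\RR P^n$. To determine it is \emph{Harnack's problem}.
\item $m^n(d)$ is the largest number of non-degenerate local minima of a real polynomial of degree at most $d$ on $\RR^n$. We put $m^0(d)=1$.
\end{itemize}

Brugall\'e and Labs \cite{BL} constructed surfaces with about $\frac14d^3$ solitary points. They obtained the upper bound $\frac5{12}d^3$ by smoothing solitary points into components and using the known bound in Harnack's problem. Such an argument can be efficient only if the two problems have comparable answers. This is far from evident in high dimension. Each solitary point imposes a condition on the equation, and for large $d$ the equation has only about $d^n/n!$ coefficients, while there can be more than $(d/2)^n$ components.

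\begin{Que}
In high dimension, are solitary points exponentially rarer than connected components?
\end{Que}

\begin{Que}
How close do these numbers come to the B\'ezout number $d^n$?
\end{Que}

The answer to the first question is no, in every degree.

\begin{Thm}\label{thm:same}
For every $d\ge2$, the three sequences
\[
\mu^n(\sol,d)^{1/n},\qquad \beta^n(d)^{1/n},\qquad m^n(d)^{1/n}
\]
converge to the same number $\rho(d)$ as $n\to\infty$. Put $\rho=\sup_d\rho(d)/d$. Then each of $\mu^n(\sol,d)$, $\beta^n(d)$ and $m^n(d)$ equals
\[
\big((\rho+o(1))\,d\big)^n
\]
when $n$ and $d$ both tend to infinity, at arbitrary relative speed.
\end{Thm}

The theorem has a direct consequence for Harnack's problem. A single polynomial of degree $d$ with $M$ local minima in $r$ variables gives $\beta^n(d)\ge M^{n/r-o(n)}$, whatever its critical values are. We use this freedom to give a partial answer to the second question.

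\begin{Thm}\label{thm:low}
One has $\frac45<\rho\le1$. In particular, there are $n_0$ and $d_0$ such that
\[
\mu^n(\sol,d)\ge\Big(\frac{4d}5\Big)^n
\quad\text{and}\quad
\beta^n(d)\ge\Big(\frac{4d}5\Big)^n
\qquad\text{for all } n\ge n_0,\ d\ge d_0 .
\]
\end{Thm}

Table \ref{tab:bases} compares this with earlier constructions, which are discussed in Section \ref{sec:known}. The numerical gain is large for solitary points. For components it is small compared with the bound implicit in the work of Bihan and Brugall\'e. We do not decide whether $\rho=1$, and we obtain no new bound for $\mu^3(\sol,d)$ or $\beta^3(d)$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & from earlier constructions & this paper\\
\hline
solitary points & $\sqrt{3/8}\approx0.612$ \cite{BL} & $\rho>0.8$\\
components, stated bound & $1/2$ \cite{Bih} & $\rho>0.8$\\
components, implicit bound & $\approx0.797$ \cite{Bih,Bru} & $\rho>0.8$\\
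\hline
\end{tabular}
\medskip
\caption{The base $c$ in lower bounds of the form $((c+o(1))d)^n$.}
\label{tab:bases}
\end{table}

Section \ref{sec:wells} introduces a stable version of local minima and treats plane curves. Section \ref{sec:upper} contains the upper bounds. Both theorems are proved in Section \ref{sec:lower}, and Section \ref{sec:higher} extends them to more degenerate isolated real points.

\section{Wells and Plane Curves}\label{sec:wells}

\subsection{Wells}

Let $\varphi$ be a continuous function on an open set $U\subset\RR^n$, and let $S$ be closed in $U$. A \emph{well of $\varphi$ on $S$} is a compact set $K\subset U$ which meets $S$, and such that the minimum of $\varphi$ on $S\cap K$ is not attained on $\partial K$. A well contains a local minimum of $\varphi|_S$, and a strict local minimum has arbitrarily small wells around it.

Wells can be multiplied. Let $K$ be a well of $\varphi$ on $S$ and $K'$ a well of $\varphi'$ on $S'$, with both functions positive on their wells. Then $K\times K'$ is a well of $\varphi(u)\varphi'(v)$ on $S\times S'$.

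We say that closed sets $S_t$ \emph{converge to $S$ on $K$} as $t\to0$ if two conditions hold. First, every limit point of points of $S_t\cap K$ lies in $S$. Second, every point of $S$ in the interior of $K$ is a limit of points $z_t\in S_t$.

\begin{Lem}\label{lem:stable}
Let $K$ be a well of $\varphi$ on $S$. If $S_t$ converges to $S$ on $K$ and $\varphi_t\to\varphi$ uniformly on $K$, then $K$ is a well of $\varphi_t$ on $S_t$ for small $t$.
\end{Lem}

\begin{proof}
Let $z$ minimize $\varphi$ on $S\cap K$. It is interior to $K$, so it is a limit of points $z_t\in S_t\cap K$. Suppose that, for a sequence $t\to0$, the function $\varphi_t$ attains its minimum over $S_t\cap K$ at a point $z'_t\in\partial K$. A limit point $z'$ of these points lies in $S\cap\partial K$ and satisfies $\varphi(z')\le\varphi(z)$. This is a contradiction.
\end{proof}

We will use three cases of convergence.
\begin{itemize}
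\item[(C1)] Suppose that $P_t\to P$ uniformly on $K$, and that $P$ has no critical point on $K\cap\{P=0\}$. Then $\{P_t=0\}$ converges to $\{P=0\}$, and $\{P_t\le0\}$ converges to $\{P\le0\}$.
\item[(C2)] Suppose that $P_t(u,v)\to P(u)$ and $G_t(u,v)\to G(v)$ uniformly on $K$, and that $0$ is a regular value of $P$ and of $G$. Then $\{P_t=0,\ G_t\le0\}$ converges to $\{P=0\}\times\{G\le0\}$.
\item[(C3)] Closed sets which decrease as $t\downarrow0$ converge to their intersection.
\end{itemize}
The first two hold because $P$ takes both signs near each of its zeros, and because $\{G<0\}$ is dense in $\{G\le0\}$. The third is immediate.

By Sard's theorem, adding a small generic linear form to a polynomial makes its real critical points non-degenerate. So Lemma \ref{lem:stable} has the following consequence.

\begin{Lem}\label{lem:m}
A polynomial of degree at most $d$ has at most $m^n(d)$ pairwise disjoint wells on $\RR^n$.\qed
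\end{Lem}

Two auxiliary numbers drive our construction. Let $P$ range over the real polynomials of degree at most $d$ which have $0$ as a regular value on $(\RR^*)^n$. We define:
\begin{itemize}
\item $a^n(d)$, the supremum of the number of pairwise disjoint wells of $|x_n|$ on $\{P=0\}\subset(\RR^*)^n$;
\item $b^n(d)$, the same supremum for the region $\{P\le0\}\subset(\RR^*)^n$.
\end{itemize}
We put $b^0(d)=1$, realized by $P=-1$. Both numbers are non-decreasing in $d$, and $a^1(d)=d$.

The function $|x_n|$ has no local minimum on an open set. Therefore
\begin{equation}\label{eq:bdry}
\text{every well of $|x_n|$ on $\{P\le0\}$ is also a well on $\{P=0\}$.}
\end{equation}
In particular $b^n(d)\le a^n(d)$ for $n\ge1$.

\subsection{Plane Curves}

By Petrovskii's and Harnack's inequalities, at most $\frac7{16}d^2+O(d)$ ovals of a plane curve of even degree $d$ are even, and the same holds for odd ovals; see \cite{Bru}. Wells are not subject to this restriction. The proof below uses Viro's patchworking \cite{Vir}. The idea of reading critical points off the triangles is due to Shustin \cite{Shu,IS}, and related triangulations appear in \cite{Shu,BDIM,Dem}.

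\begin{Prop}\label{prop:plane}
One has $b^2(d)\ge\frac12d^2-O(d)$.
\end{Prop}

\begin{proof}
We call a lattice point \emph{even} if both of its coordinates are even.

\emph{Step 1: a convex triangulation.}
For each even point $e=(2p,2q)$ put $\sigma=(-1)^q$ and
\[
\Pi_e=e+\operatorname{conv}\{(0,\sigma),\,(2,\sigma),\,(-1,-\sigma),\,(1,-\sigma)\}.
\]
These parallelograms tile the plane. The lattice points interior to $\Pi_e$ are $e$ and $e'=e+(1,0)$.

Let $Q$ be the piecewise linear interpolation of $x^2$ at the even integers. Let $\kappa$ be the function which is affine between consecutive odd integers, equals $0$ on $1+4\ZZ$, and equals $1$ on $3+4\ZZ$. For $C$ large, the function
\[
(i,j)\mapsto Q(i+\kappa(j))+C\,Q(j+1)
\]
is convex on any given rectangle, and its domains of linearity are cut out by the $\Pi_e$. We apply this to a rectangle large enough to contain all the cells used below.

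Now subdivide stellarly, first at the points $e'$, then at the points $e$, and finally at the midpoints of the horizontal sides. Each subdivision is obtained by slightly lowering the convex function at one point, so convexity is preserved. The result is a primitive triangulation. In it, an even point $e$ has exactly three neighbours:
\[
e'=e+(1,0),\qquad e+(0,\sigma),\qquad e+(-1,-\sigma).
\]

\emph{Step 2: one triangle for each vertex.}
Put $\ell(i,j)=i+3j$. An edge vector $(i,j)$ is either horizontal or satisfies $|i|\le2$ and $|j|\ge1$. Hence $\ell$ is not constant on any edge.

Given a vertex $v$, move slightly away from $v$ along the level line of $\ell$, in the direction of decreasing $j$. This enters a unique triangle $T_v$. Its vertices are $p,v,q$ with $\ell(p)<\ell(v)<\ell(q)$. The coordinate $j$ is larger at $v$ than at the point of $[p,q]$ on the same level of $\ell$.

We claim that neither $p$ nor $q$ is even. Among the three triangles at an even point $e$, there is only one in which $\ell(e)$ is not the middle value of $\ell$. Its vertices are $e$, $e'$ and the neighbour $e''$ in the row above $e$, and $\ell(e)<\ell(e')<\ell(e'')$. But $j$ is smaller at $e'$ than at the point of $[e,e'']$ on the same level. So this triangle is not $T_{e'}$, and the claim follows.

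\emph{Step 3: one well for each triangle $T_v$.}
From now on use $(\ell,j)$ as lattice coordinates, so that they are the exponents of $x_1$ and $x_2$. This change is unimodular and preserves the set of even points. Put
\[
G_v=-(x^p+x^v+x^q).
\]
The triangle $T_v$ is primitive, so $p,v,q$ are distinct modulo $2$. By Step 2, $p$ and $q$ form a basis modulo $2$, and $v$ is congruent to $0$ or to $p+q$. There is therefore a quadrant in which $x^p<0$, $x^q<0$ and $x^v>0$.

In this quadrant, take the coordinates $A=\log|x^{p-v}|$ and $B=\log|x^{q-v}|$. The region $\{G_v\le0\}$ becomes $\exp A+\exp B\le1$, and its boundary is regular. By Step 2 we have $v=\lambda p+(1-\lambda)q+(0,c)$ with $0<\lambda<1$ and $c>0$. Hence
\[
c\log|x_2|=-\lambda A-(1-\lambda)B .
\]
On the region, this function has a unique minimum, at $\exp A=\lambda$ and $\exp B=1-\lambda$. So $|x_2|$ has a well on $\{G_v\le0\}$.

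\emph{Step 4: gluing.}
Let $\nu$ be a convex function defining the triangulation, and let $\Delta$ be the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. Put
\[
G_t=-\sum_{w\in\Delta\cap\ZZ^2}t^{\nu(w)}x^w .
\]
There are $\frac12d^2-O(d)$ vertices $v$ with $T_v\subset\Delta$. For such a vertex, write $\nu(w)=\alpha_0+\langle\alpha,w\rangle$ on $T_v$. Then
\[
t^{-\alpha_0}G_t(t^{-\alpha_1}x_1,t^{-\alpha_2}x_2)\longrightarrow G_v\qquad(t\downarrow0).
\]
By Lemma \ref{lem:stable} and (C1), each such $v$ gives a well of $|x_2|$ on $\{G_t\le0\}$. Different triangles have different vectors $\alpha$, so these wells are disjoint for small $t$. Finally, subtract from $G_t$ a small positive regular value. The wells persist by (C3).
\end{proof}

\section{Hypersurfaces in $\RR P^n$: Upper Bounds}\label{sec:upper}

Adding polynomials in separate variables gives
\[
m^{n+r}(d)\ge m^n(d)\,m^r(d).
\]
Since $m^1(d)=\lfloor d/2\rfloor\ge1$, the number $m^n(d)$ is non-decreasing in $n$. B\'ezout's theorem gives $m^n(d)\le(d-1)^n$. By Fekete's lemma we may therefore define
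\begin{equation}\label{eq:rho}
\rho(d)=\lim_{n\to\infty}m^n(d)^{1/n}=\sup_{n\ge1}m^n(d)^{1/n}\le d-1 .
\end{equation}
With $\rho=\sup_d\rho(d)/d$, we get $\rho\le1$ and
\begin{equation}\label{eq:mrho}
m^n(d)\le(\rho d)^n\qquad\text{for all $n$ and $d$.}
\end{equation}

\begin{Prop}\label{prop:upper}
For all $n\ge1$ and $d\ge2$,
\[
\mu^n(\sol,d)\le2\,m^n(d)
\qquad\text{and}\qquad
\tfrac12\,\mu^n(\sol,d)\le\beta^n(d)\le(2n+1)\,m^n(d).
\]
\end{Prop}

\begin{proof}
Choose an affine chart containing all the solitary points of a hypersurface, and let $F$ be its equation there. Each solitary point is a non-degenerate local extremum of $F$. After changing the sign of $F$ if necessary, at least half of them are minima. This proves the first inequality.

Surround these minima by disjoint small balls, with $F>0$ on their boundaries. For small $\varepsilon>0$, any sufficiently small non-singular perturbation of $F-\varepsilon$ has a component inside each ball. This proves the second inequality.

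Now let $X$ be non-singular, and choose a generic hyperplane at infinity. At most $\beta^{n-1}(d)$ components of $X(\RR)$ meet this hyperplane. Every other component is compact in $\RR^n$. It is thus the outer boundary of a bounded component of $\{F\ne0\}$, where $F$ is the affine equation of $X$.

The closures of the bounded components of $\{F<0\}$ are disjoint wells of $F$, and likewise for $-F$. Lemma \ref{lem:m} gives
\[
\beta^n(d)\le\beta^{n-1}(d)+2m^n(d)\qquad(n\ge2).
\]
Since $\beta^1(d)=d\le2m^1(d)+1$, the last inequality follows by induction.
\end{proof}

\section{Hypersurfaces in $\RR P^n$: Lower Bounds by Constructions}\label{sec:lower}

\subsection{Known Constructions}\label{sec:known}

Chmutov's hypersurfaces are level sets of $T_d(x_1)+\dots+T_d(x_n)$, where $T_d$ is the Tchebychev polynomial; see \cite{AGV}. For large $d$, a central level has about $\binom n{\lfloor n/2\rfloor}(d/2)^n$ real double points. These have indefinite Hessians. The level containing the minima has only about $(d/2)^n$ solitary points.

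The plane curves recalled in \cite[\S1]{BL} have about $\frac38d^2$ solitary points at which the equation has the same type of extremum. Adding copies of such an equation in separate variables gives the base $\sqrt{3/8}$ in Table \ref{tab:bases}.

For components, Bihan \cite{Bih} proved that $\zeta_n=\lim_d\beta^n(d)/d^n$ exists. Let $\delta_n$ be his analogous constant for double covers of $\RR P^n$. By perturbing doubled hypersurfaces he obtained
\[
\zeta_n\ge\frac1{2^n-2}\sum_{l=1}^{n-1}\zeta_l\,\delta_{n-l},
\qquad
\delta_n\ge\zeta_n+\sum_{l=1}^{n-1}\zeta_l\,\delta_{n-l},
\]
and he deduced $\zeta_n\ge2^{1-n}$. Brugall\'e \cite{Bru} proved that $\delta_2=\frac74$. Iterating Bihan's inequalities numerically from this value gives a base of about $0.797$. Our proofs do not use these results, but Section \ref{sec:double} adapts Bihan's construction from components to wells.

\subsection{From Minima to Solitary Points}

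The minima of one polynomial usually lie on different levels. In a sum of many copies of that polynomial, however, many minima lie on exactly the same level. This is an instance of the familiar tensor power trick. It plays the role of the choice of a central level in Chmutov's construction.

\begin{Prop}\label{prop:tensor}
Fix $d\ge2$ and $r\ge1$, and put $M=m^r(d)$. Let $n=qr+s$ with $q\ge1$ and $0\le s<r$. There is a real hypersurface of degree $d$ in $\RR P^n$ with at least
\[
\frac{M^q}{(q+1)^M}
\]
solitary points, all of whose complex singularities are ordinary double points.
\end{Prop}

\begin{proof}
Take a polynomial $f$ in $r$ variables with $M$ non-degenerate local minima $p_1,\dots,p_M$. After a small perturbation we may assume that $f$ has degree $d$, that its leading form has no non-zero complex critical point, and that all complex critical points of $f$ are non-degenerate. Let $f_1$ be a polynomial in one variable with the same three properties and a local minimum at $0$. Put
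\[
F=f(x^{(1)})+\dots+f(x^{(q)})+f_1(y_1)+\dots+f_1(y_s),
\]
where the $x^{(j)}$ are separate groups of $r$ variables.

Each of the $M^q$ points $(p_{i_1},\dots,p_{i_q},0,\dots,0)$ is a non-degenerate local minimum of $F$. The value of $F$ there depends only on how many times each of $p_1,\dots,p_M$ occurs. So there are at most $(q+1)^M$ different values, and some value $c$ is taken at least $M^q/(q+1)^M$ times. The corresponding points are solitary points of $F=c$.

All complex critical points of $F$ are non-degenerate, and its leading form has no non-zero critical point. Hence the projective closure of $F=c$ is non-singular at infinity and has only ordinary double points.
\end{proof}

\begin{Lem}\label{lem:cheb}
If $d\ge kd_1$ with $k\ge1$ and $d_1\ge2$, then $\mu^n(\sol,d)\ge k^n\mu^n(\sol,d_1)$.
\end{Lem}

\begin{proof}
Take a hypersurface of degree $d_1$, and choose generic affine coordinates in which all its solitary points lie in $(-1,1)^n$. The map
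\[
(x_1,\dots,x_n)\mapsto(T_k(x_1),\dots,T_k(x_n))
\]
has $k^n$ real preimages over each point of this cube, and it is a local diffeomorphism at each of them. The pullback of the hypersurface has degree $kd_1$. To reach degree $d$, add hyperplanes which avoid its solitary points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:same}]
Let $n\to\infty$ in Proposition \ref{prop:tensor}, with $r$ and $d$ fixed. This gives
\[
\liminf_{n\to\infty}\mu^n(\sol,d)^{1/n}\ge m^r(d)^{1/r}.
\]
By \eqref{eq:rho}, the supremum of the right-hand side over $r$ is $\rho(d)$. Together with Proposition \ref{prop:upper}, this proves the first assertion.

For the second, \eqref{eq:mrho} and Proposition \ref{prop:upper} bound all three numbers from above by $(2n+1)(\rho d)^n$. Conversely, let $0<\theta<\theta'<\rho$, and choose $d_1$ with $\rho(d_1)>\theta'd_1$. By the first assertion there is $n_0$ such that $\mu^n(\sol,d_1)\ge(\theta'd_1)^n$ for $n\ge n_0$. Lemma \ref{lem:cheb} then gives
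\[
\mu^n(\sol,d)\ge\big(\theta'd_1\lfloor d/d_1\rfloor\big)^n\ge(\theta d)^n
\]
for $n\ge n_0$ and $d\ge d_0$, where $d_0$ does not depend on $n$. By Proposition \ref{prop:upper}, the other two numbers are at least half as large.
\end{proof}

\subsection{Doubled Hypersurfaces}\label{sec:double}

As in \cite{Bih}, we consider polynomials $P^2+\varepsilon g$. We choose $P$ and $g$ so that, in each of $n$ disjoint zones, they essentially depend on separate groups of variables.

\begin{Prop}\label{prop:double}
For all $n,k\ge1$,
\begin{align}
b^n(2k+2)&\ge\sum_{i=1}^n a^i(k)\,b^{n-i}(2k),\label{eq:b}\\
a^n(2k+2)&\ge a^n(k)+\sum_{i=1}^n a^i(k)\,b^{n-i}(2k),\label{eq:a}\\
m^n(2k+2)&\ge\sum_{i=1}^n a^i(k)\,m^{n-i}(2k).\label{eq:m}
\end{align}
\end{Prop}

The proof applies to arbitrary finite families of wells. So \eqref{eq:m} also shows that $a^n(k)$, and hence $b^n(k)$, is finite.

\begin{proof}
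\emph{The two polynomials.}
For $1\le i\le n$, let $P_i$ be a polynomial of degree at most $k$ in $i$ variables, with $0$ as a regular value on $(\RR^*)^i$. Fix a finite family of disjoint wells of the absolute value of the last coordinate on $\{P_i=0\}$.

For $0\le j<n$, let $G_j$ be a polynomial of degree at most $2k$ in $j$ variables, to be chosen below. Put
\[
\widehat G_j(w,y_1,\dots,y_j)=w^{2k+2}G_j(y_1/w,\dots,y_j/w).
\]
This is a form of degree $2k+2$, divisible by $w^2$.

For $0<t<1$, set $\tau_n=t^n$ and $\tau_{i-1}=\tau_i^{\,k+2}$. Define
\[
P=\sum_{i=1}^n t^{-i}x_i\,P_i(x_1,\dots,x_i),
\qquad
g=\sum_{i=1}^n\widehat G_{n-i}(\tau_ix_i,x_{i+1},\dots,x_n).
\]
Then $\deg P\le k+1$ and $\deg g\le2k+2$.

\emph{The charts.}
The $i$-th chart of $(\RR^*)^n$ has coordinates $(u,v)\in(\RR^*)^i\times(\RR^*)^{n-i}$, given by
\[
x_l=u_l\quad(1\le l\le i),\qquad x_{i+l}=\tau_iu_iv_l\quad(1\le l\le n-i).
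\]
We claim that in this chart, as $t\downarrow0$,
\begin{equation}\label{eq:lim}
\frac{t^iP}{u_i}\longrightarrow P_i(u),
\qquad
\frac{g}{(\tau_iu_i)^{2k+2}}\longrightarrow G_{n-i}(v),
\end{equation}
uniformly on compact sets, together with all derivatives.

In both sums, the term of index $i$ gives exactly the stated limit. Consider a term of index $h\ne i$.
\begin{itemize}
\item In $t^iP$, it is $O(t^{i-h})$ if $h<i$. If $h>i$, it is $O(t^{i-h}\tau_i)=O(t)$, because $x_h=O(\tau_i)$ and $\tau_i\le t^n$.
\item In $g$, it is $O(\tau_h^2)=O(\tau_i^{2k+4})$ if $h<i$, by divisibility by $w^2$. If $h>i$, all its variables are $O(\tau_i)$, so by homogeneity it is $O(\tau_h^2\tau_i^{2k+2})$.
\end{itemize}
The same estimates hold for the derivatives in $u$ and $v$. This proves \eqref{eq:lim}.

In the $i$-th chart we have $|x_n|=\tau_i|u_i|\,|v_{n-i}|$ if $i<n$, and $|x_n|=|u_n|$ if $i=n$. In particular, fixed compact subsets of different charts have disjoint images for small $t$.

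\emph{Proof of \eqref{eq:b}.}
Let $G_0=-1$. For $j\ge1$, let $G_j$ have $0$ as a regular value on $(\RR^*)^j$, and fix finitely many disjoint wells of $|v_j|$ on $\{G_j\le0\}$.

Take the product of a well for $P_i$ and a well for $G_{n-i}$. It is a well of $|u_i|\,|v_{n-i}|$, or of $|u_n|$ if $i=n$, on $\{P_i=0\}\times\{G_{n-i}\le0\}$. By \eqref{eq:lim}, (C2) and Lemma \ref{lem:stable}, for small $t$ all these products give disjoint wells of $|x_n|$ on
\[
S=\{P=0,\ g\le0\}.
\]

Fix such a $t$. As $\varepsilon\downarrow0$, the sets $\{P^2+\varepsilon g\le0\}$ decrease to $S$. By (C3), our wells are wells on $\{P^2+\varepsilon g\le0\}$ for small $\varepsilon$. By (C3) again, they are wells on $\{F\le0\}$, where
\[
F=P^2+\varepsilon g-\eta
\]
and $\eta>0$ is a sufficiently small regular value of $P^2+\varepsilon g$. Since $\deg F\le2k+2$, this proves \eqref{eq:b}.

\emph{Proof of \eqref{eq:a}.}
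By \eqref{eq:bdry}, the wells just obtained are also wells on $\{F=0\}$. It remains to split each well $K$ of the $n$-th chart into two.

By \eqref{eq:lim}, we may assume that $g<0$ on $K$ and that $P$ has no critical point on $K\cap\{P=0\}$. Inside $K$, the hypersurface $\{F=0\}$ consists of the two sheets
\[
P=\pm\sqrt{\eta-\varepsilon g}.
\]
By (C1), each sheet converges to $\{P=0\}$ on $K$ as $\varepsilon,\eta\to0$. So $K$ is a well on each sheet when $\varepsilon$ and $\eta$ are small. Choose $\delta$ with $0<\delta<\min_K\sqrt{\eta-\varepsilon g}$. Then $K\cap\{P\ge\delta\}$ and $K\cap\{P\le-\delta\}$ are two disjoint wells on $\{F=0\}$.

\emph{Proof of \eqref{eq:m}.}
This time let $G_0=1$. For $j\ge1$, let $G_j$ have $m^j(2k)$ non-degenerate local minima. After a translation, these lie in $(\RR^*)^j$. After adding a constant, $G_j$ is positive on small disjoint wells around them.

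In the $i$-th chart, \eqref{eq:lim} gives
\[
\tau_i^{-2k-2}g\longrightarrow |u_i|^{2k+2}G_{n-i}(v).
\]
The products of our wells are wells of this limit on $\{P_i=0\}\times(\RR^*)^{n-i}$. By (C1) and Lemma \ref{lem:stable}, for small $t$ they give disjoint wells of $g$ on $\{P=0\}$.

Fix such a $t$. Let $K$ be one of these wells, and let $c$ be the minimum of $g$ on $K\cap\{P=0\}$. The polynomial $P$ does not vanish on the compact set $\partial K\cap\{g\le c\}$. Hence, for large $\Lambda$, we have $\Lambda P^2+g>c$ on all of $\partial K$. The same polynomial takes the value $c$ in $K$. So $K$ is a well of $\Lambda P^2+g$ on $\RR^n$, and Lemma \ref{lem:m} gives \eqref{eq:m}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

Let $a_n$, $b_n$ and $m_n$ be the lower limits of $a^n(d)/d^n$, $b^n(d)/d^n$ and $m^n(d)/d^n$ as $d\to\infty$. The three counts are non-decreasing in $d$, so we may pass to the limit in Proposition \ref{prop:double}. With
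\[
s_n=\sum_{i=1}^{n-1}2^{-i}a_ib_{n-i},
\]
we obtain, for $n\ge2$,
\begin{equation}\label{eq:rec}
a_n\ge\frac{s_n}{1-2^{1-n}},\qquad
b_n\ge s_n+2^{-n}a_n,
\end{equation}
and, for $n\ge1$,
\begin{equation}\label{eq:recm}
m_n\ge\sum_{i=1}^n2^{-i}a_i\,m_{n-i}.
\end{equation}

We have $a_1=1$, and \eqref{eq:b} gives $b_1\ge\frac12$. Proposition \ref{prop:plane} gives $a_2\ge b_2\ge\frac12$. Applying \eqref{eq:rec} for $n=3,\dots,6$ gives Table \ref{tab:ab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$n$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\hline\hline
$s_n\ge$ & & & $\frac5{16}$ & $\frac{13}{48}$ & $\frac{1217}{5376}$ & $0.1851$\\
\hline
$a_n\ge$ & $1$ & $\frac12$ & $\frac5{12}$ & $\frac{13}{42}$ & $0.241$ & $0.191$\\
\hline
$b_n\ge$ & $\frac12$ & $\frac12$ & $\frac{35}{96}$ & $\frac{65}{224}$ & $0.233$ & \\
\hline
\end{tabular}
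\medskip
\caption{Lower bounds for the densities of wells. Decimals are rounded down.}
\label{tab:ab}
\end{table}

From the table,
\[
\sum_{i=1}^6a_i\Big(\frac58\Big)^i
\ge0.625+0.1953+0.1017+0.0472+0.0229+0.0113>1 .
\]
By continuity, there is $\theta>\frac45$ with
\[
\sum_{i=1}^6a_i(2\theta)^{-i}\ge1 .
\]

Since $m_0=1$, inequality \eqref{eq:recm} shows that all the $m_n$ are positive. Put $c=\min_{0\le n\le5}m_n\theta^{-n}>0$. We claim that $m_n\ge c\theta^n$ for all $n$. Indeed, for $n\ge6$, induction and \eqref{eq:recm} give
\[
m_n\ge\sum_{i=1}^62^{-i}a_i\,c\,\theta^{n-i}\ge c\,\theta^n .
\]
On the other hand, $m_n\le\rho^n$ by \eqref{eq:mrho}. Hence $\rho\ge\theta>\frac45$. The bound $\rho\le1$ was noted after \eqref{eq:rho}, and the remaining assertions follow from Theorem \ref{thm:same}.\qed

\subsection{Limits of the Construction}

Continuing \eqref{eq:rec} numerically beyond $n=6$ gives a base of about $0.807$. Better values of the $a_i$ would improve it, but only up to a point. Even with $a_i=\frac12$ for all $i\ge2$, as in the plane, the recursion \eqref{eq:recm} would give only the base $(2+\sqrt2)/4\approx0.854$.

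It remains to decide whether $\rho<1$. By Theorem \ref{thm:same}, this asks whether solitary points are exponentially rarer than the double points of Chmutov's hypersurfaces. It equally asks whether the classical bound of order $d^n$ on the number of components \cite{Mil} can be improved by an exponential factor.

\section{Higher Singularities}\label{sec:higher}

The same exponent governs more degenerate isolated real points. Let $f(y_1,\dots,y_r)$ be a real polynomial with $f(0)=0$ and a strict local minimum at the origin. For $n>r$, consider the points at which the equation of a hypersurface is
\[
f(y_1,\dots,y_r)+x_1^2+\dots+x_{n-r}^2,
\]
up to a non-vanishing factor and a real analytic change of coordinates. Let $\mu^n(f,d)$ be the largest number of such points on a real hypersurface of degree $d$ in $\RR P^n$. The choice $f=y^{2k}$ gives the $A_{2k-1}^\bullet$-points of \cite{BL}.

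\begin{Prop}
If $d\ge\deg f$, then
\[
\tfrac12\,\mu^{n-r}(\sol,d)\le\mu^n(f,d)\le2\,m^n(d).
\]
Consequently $\mu^n(f,d)^{1/n}\to\rho(d)$ as $n\to\infty$, and $\mu^n(f,d)\ge(4d/5)^n$ for all sufficiently large $n$ and $d$.
\end{Prop}

\begin{proof}
In a generic affine chart, each point counted by $\mu^n(f,d)$ is a strict local extremum of the equation. The upper bound therefore follows from Lemma \ref{lem:m}.

For the lower bound, take an affine equation $F(x)$ of degree $d$ in $n-r$ variables with $\mu^{n-r}(\sol,d)$ solitary points. Choose its sign so that at least half of them are minima. By the Morse lemma, the hypersurface $F(x)+f(y)=0$ has the required singularity at $(p,0)$ for each such minimum $p$. The last assertions follow from Theorems \ref{thm:same} and \ref{thm:low}.
\end{proof}

\end{document}
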